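\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator*{\avg}{avg}

\title{Covering Subcurves by Line Segments in the Plane\\ is Hard to Approximate at Any Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subtrajectory covering asks for the fewest center curves such that every point of a given polygonal curve lies on a subcurve within Fr\'echet distance $\Delta$ of a center. The published approximation algorithms enlarge $\Delta$ by a constant factor and lose a logarithmic factor in the number of centers, even when the centers are line segments. We show that this second factor cannot be made constant, already for line segments in the plane. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm uses at most a constant times the optimal number of segments, even if it may enlarge the radius to $2^n\Delta$ on a curve with $n$ vertices. Unless NP has randomized quasi-polynomial algorithms, the loss is at least $(\log\log n)^c$ for an absolute constant $c>0$. The same holds for centers of any fixed complexity in any dimension $d\ge2$. The proof represents lines as paths in a layered graph and embeds a hypergraph into this graph through nested random paths.
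\end{abstract}

\section{Introduction}

Trajectory data usually arrives as long recordings in which the recurring patterns have no marked beginning or end. Subtrajectory clustering therefore has to cut the data and group the pieces at the same time. Akitaya, Br\"uning, Chambers and Driemel~\cite{ABCD} cast both tasks as a single set cover problem. Algorithms for this problem have since become faster, and the radius they need has dropped from $19\Delta$ to $4\Delta$. All of them lose at least a logarithmic factor in the number of centers. This includes the algorithms of Br\"uning, Conradi and Driemel~\cite{BCD}, whose centers are line segments.

One may hope that this loss comes only from the use of general set cover methods. Metric $k$-center needs no additional centers once the radius may be doubled, and the same is true of subtrajectory covering when the centers are points. We show that nothing of this kind holds for line segments in the plane, however generously the radius is enlarged.

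\subsection{Preliminaries}

The \emph{complexity} of a polygonal curve is its number of vertices. The \emph{Fr\'echet distance} of two curves $P,Q:[0,1]\to\mathbb{R}^d$ is
\[ d_F(P,Q)=\inf_{f,g}\max_{t}\|P(f(t))-Q(g(t))\|, \]
where $f,g:[0,1]\to[0,1]$ are continuous, non-decreasing and onto.

A hypergraph $(V,E)$ is \emph{$K$-partite} if its vertices are colored by $\mathbb{Z}_K$ and each hyperedge has exactly one vertex of each color. A \emph{vertex cover} is a set of vertices that meets every hyperedge. We write $\tau$ for the minimum size of a vertex cover.

\paragraph{Computational model.} Coordinates are rational numbers written in binary, and running times refer to Turing machines. Logarithms are to base two.

\subsection{Problem definition}

We are given a polygonal curve $P$ of complexity $n$ in $\mathbb{R}^d$, a radius $\Delta$ and an integer $\ell$. A \emph{center} is a curve of complexity at most $\ell$. A center $Q$ \emph{covers} $t\in[0,1]$ at radius $\Delta$ if $d_F(P[t_1,t_2],Q)\le\Delta$ for some $t_1\le t\le t_2$. A \emph{$\Delta$-covering} is a set of centers that together cover all of $[0,1]$. Let $\opt(P,\Delta)$ be the minimum size of a $\Delta$-covering.

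\begin{definition}[\cite{BCD}]
An \emph{$(\alpha,\beta)$-approximate solution} is an $\alpha\Delta$-covering of size at most $\beta\cdot\opt(P,\Delta)$.
\end{definition}

Unless stated otherwise, $\ell=2$ and $d=2$.

\subsection{Related work}

Buchin et al.~\cite{BBGLL} introduced subtrajectory clustering under the Fr\'echet distance as the search for one large cluster. Agarwal et al.~\cite{AFMNPT} gave a global formulation based on facility location.

For the covering problem with optimum $k$, Akitaya et al.~\cite{ABCD} obtained $\alpha=19$ and $\beta=O(\ell^2\log(k\ell))$ in pseudo-polynomial time. Br\"uning, Conradi and Driemel~\cite{BCD} achieved $\alpha=11$ and $\beta=O(\ell\log k)$ in strongly polynomial time. They split the centers into segments and apply the reweighting method of Br\"onnimann and Goodrich~\cite{BG}. Conradi and Driemel~\cite{CD23} used the greedy algorithm to get $\beta=O(\log n)$ for all $\ell$. Van der Hoog, van der Horst and Ophelders~\cite{HHO} lowered $\alpha$ to $4$, and Conradi and Driemel~\cite{CD25} reduced the running time for these guarantees further.

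Akitaya et al.~\cite{ABCD} prove NP-hardness for $\ell=1$. They also note that for large $\ell$ the problem inherits the hardness of $(k,\ell)$-center clustering~\cite{BDG}. Neither result excludes constant $\alpha$ and $\beta$. In fact, for $\ell=1$, a maximal set of points of $P$ at pairwise distance more than $2\Delta$ is a $(2,1)$-approximate solution.

Our proof builds on several known ideas. The hypergraph we start from is the set cover instance of Lund and Yannakakis~\cite{LY}. Our lines form a multi-scale version of the usual grid with many point-line incidences~\cite{Elekes}. The use of digit windows at many scales is inspired by the lower bounds for dyadic rectangles of Chen, Pach, Szegedy and Tardos~\cite{CPST} and of Pach and Tardos~\cite{PT}. The derivation of a counting lemma from a mixing property follows the standard pattern of the regularity method.

\subsection{Our contribution}

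\begin{theorem}\label{thm:main}
Let the centers be line segments, let $P$ lie in the plane, and let $\alpha=2^n$. There is an absolute constant $c>0$ such that the following holds.
\begin{enumerate}
\item[(i)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no constant $\beta$ for which an $(\alpha,\beta)$-approximate solution can be computed in polynomial time.
\item[(ii)] Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}})$, an $(\alpha,(\log\log n)^c)$-approximate solution cannot be computed in polynomial time.
\end{enumerate}
For constant $\alpha$, both statements hold even for curves of arclength $n^{O(1)}\Delta$.
\end{theorem}

The last sentence means that pseudo-polynomial running time does not help. The theorem extends to every fixed $\ell\ge2$ and every $d\ge2$. To see this, project the centers of a solution to the plane of $P$ and split them into their edges. This keeps the radius and multiplies the size by at most $\ell-1$.

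We also obtain an unconditional barrier for methods that compare their output to the linear programming relaxation, as reweighting does. A \emph{fractional $\Delta$-covering} assigns nonnegative weights to finitely many centers so that each point is covered with total weight at least one.

\begin{corollary}\label{cor:gap}
For all $\alpha,\beta\ge1$ there is a planar curve $P$ for which $\opt(P,\alpha)$ is more than $\beta$ times the weight of some fractional $1$-covering by segments.
\end{corollary}

We do not determine the exact approximability: a gap remains between $(\log\log n)^c$ and the $O(\log k)$ bound of~\cite{BCD}.

\subsection{Roadmap}

Section~\ref{sec:lines} translates segments in the plane into paths in a layered graph. Section~\ref{sec:reduction} describes a randomized reduction from hypergraph vertex cover in terms of these paths. Section~\ref{sec:analysis} analyzes the reduction and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} lists open questions.

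\section{Structuring lines in the plane}\label{sec:lines}

We write the position and the slope of a segment in digits. A segment of a given length determines only the leading digits of its slope, and so corresponds to an initial part of a path in a layered graph. The main result of this section is Lemma~\ref{lem:serve}, which limits what a single center can cover.

\subsection{A layered graph of lines}

Fix $\alpha\ge1$ and integers $q\ge H\ge2$. Put $M=q^3$ and $B=100\lceil\alpha\rceil M$.

A \emph{code} is a triple $(a,\theta,z)$. It consists of \emph{position digits} $a_1,\dots,a_H$ and \emph{slope digits} $\theta_1,\dots,\theta_H$ from $\{0,\dots,q-1\}$, and of numbers $z[0],\dots,z[H-1]$ from $\{0,\dots,M-1\}$. Set $\theta_j=0$ for $j\le0$. For $0\le i\le H$ define
\[
A_i=\sum_{k>i}a_kB^{4k+2},\qquad
\mu_i=\sum_{j\le i}\theta_jB^{-4j},\qquad
\zeta_i[s]=z[s]+\sum_{k>i}a_k\theta_{k-s}.
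\]
For an integer vector $\zeta$ let $h(\zeta)=\sum_s\zeta[s]B^{4s+2}$. The \emph{line} of the code is $y(x)=h(z)+\mu_Hx$.

\begin{definition}[The graph $\Gamma$]
The \emph{nodes} of level $i\in\{0,\dots,H\}$ are all triples $(a_{>i},\theta_{\le i},\zeta)$ with $\zeta\in\mathbb{Z}_M^H$. An \emph{edge of level $i$} joins $(a_{\ge i},\theta_{<i},\zeta')$ to $(a_{>i},\theta_{\le i},\zeta)$ whenever $\zeta'[s]\equiv\zeta[s]+a_i\theta_{i-s}\pmod M$ for all $s$. A \emph{path} in $\Gamma$ always moves monotonically through the levels.
\end{definition}

Each level has $\nu=(qM)^H$ nodes. A node has $q$ edges to the next higher level, one for each new slope digit. It has $q$ edges to the next lower level, one for each new position digit. Codes correspond bijectively to paths from level $0$ to level $H$, where the path of a code visits the nodes $(a_{>i},\theta_{\le i},\zeta_i\bmod M)$.

Let $W_i$ be the set of triples $(a_{>i},\theta_{\le i},\zeta)$ with integers $0\le\zeta[s]<M+Hq^2$. We call them \emph{lifted nodes}. Every code has the lifted node $(a_{>i},\theta_{\le i},\zeta_i)\in W_i$, and $|W_i|\le(1+H/q)^H\nu$. The \emph{segment of a lifted node} is the graph of $x\mapsto h(\zeta)+\mu_i\cdot(x-A_i)$ over the interval $[A_i,A_i+B^{4i+3}]$.

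\begin{lemma}\label{lem:tube}
The line of a code is within vertical distance $1$ of the segment of each of its lifted nodes.
\end{lemma}

\subsection{Terminals}

\begin{definition}[Terminal]
The \emph{terminal} given by a code and a \emph{start level} $i\ge1$ is the part of the line of the code over $[A_{i-1},B^{4H+3}]$. It depends only on the edges of levels $i,\dots,H$ of the code. Its \emph{key point} is its point with $x=A_{i-1}+B^{4i+1}$.
\end{definition}

A set of terminals defines a curve $P$ as follows. Let $o$ be the origin. For each terminal $I$, with left end $I^-$ and right end $I^+$, the curve visits
\[ o,\ I^-,\ I^+,\ I^-,\ I^+,\ I^-,\ o \]
in this order. A segment $Q$ \emph{serves} $I$ if, at radius $\alpha$, it covers the key point on the third of these four traversals of $I$.

\begin{lemma}\label{lem:serve}
For every segment $Q$ one of the following holds.
\begin{enumerate}
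\item[(a)] All terminals served by $Q$ have the same start level $i$ and the same edge of level $i$.
\item[(b)] There is a level $t$ such that all terminals served by $Q$ have start level at most $t$, and any two of them, with start levels $i'\le i$, have the same edges of levels $i,\dots,t$.
\end{enumerate}
\end{lemma}

\subsection{Analysis and proofs}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
Expand the product $\mu_HA_i$. The terms $a_k\theta_jB^{4(k-j)+2}$ with $j\le k$ add up to $h(\zeta_i)-h(z)$, and the others add up to at most $H^2q^2B^{-2}$. Thus
\begin{equation}\label{eq:height}
y(A_i)=h(\zeta_i)+\text{a term in }[0,\tfrac12].
\end{equation}
Moreover $0\le\mu_H-\mu_i\le2qB^{-4i-4}$, which contributes at most $2q/B\le\frac12$ over a width of $B^{4i+3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:serve}]
Suppose $Q$ serves $I$ through a subcurve of $P$. The $x$-coordinate is monotone along $Q$. Hence the subcurve cannot contain both a rightward and a leftward piece of width more than $2\alpha$. The key point is further than $2\alpha$ from both ends of $I$ in $x$-direction, so the subcurve contains neither all of the second nor all of the fourth traversal. It therefore stays on $I$. Consequently all of $Q$ is within distance $\alpha$ of $I$, and $Q$ passes within distance $\alpha$ of the key point. All slopes are at most $1$, so $Q$ is within vertical distance $2\alpha$ of the line of $I$.

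Let $t\le H$ be the largest level such that the width of $Q$ is at least $B^{4t+1}/4$, or $t=0$ if there is none.

Suppose first that the largest start level $i$ of a served terminal exceeds $t$. Then the $x$-coordinates of the served key points differ by less than $B^{4i+1}/4+2\alpha<B^{4i+1}/2$. A key point of start level $i$ has $x\equiv B^{4i+1}$ modulo $B^{4i+2}$. One of smaller start level has a residue of at most $B^{4i-1}$. So all served terminals have start level $i$, the same digits $a_{\ge i}$, and key points with the same $x$-coordinate. The heights of these key points differ by at most $4\alpha$. By~\eqref{eq:height}, each height equals
\[ \sum_s\zeta_{i-1}[s]\,B^{4s+2}+\sum_{j\le i}\theta_j\,B^{4(i-j)+1} \]
up to a term in $[0,1]$. The exponents here are distinct and positive, and the coefficients lie in $[0,2M]$. Different coefficients would change the sum by at least $B/2>4\alpha+1$. So $\zeta_{i-1}$ and $\theta_{\le i}$ agree as well, which gives~(a).

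Now suppose that all start levels are at most $t$, and take two served terminals with start levels $i'\le i$. Their lines are within vertical distance $4\alpha$ of each other over the whole width of $Q$. So their slopes differ by at most $32\alpha B^{-4t-1}<B^{-4t}/2$, which forces the digits $\theta_{\le t}$ to agree.

For each of the two terminals, the $x$-coordinate $x_Q$ of the left end of $Q$ lies between those of the start and the key point, up to $\alpha$. It is therefore within $\alpha$ of the interval $[A_{i-1},A_{i-1}+B^{4i+1}]$, computed from the digits of either terminal. Both values of $A_{i-1}$ are multiples of $B^{4i+2}$, so they coincide and the digits $a_{\ge i}$ agree.

Finally, the slopes differ by at most $2qB^{-4t-4}$ and $|x_Q-A_{i-1}|\le2B^{4i+1}$. So the two lines are within $4\alpha+1$ of each other at $x=A_{i-1}$, and by~\eqref{eq:height} the vectors $\zeta_{i-1}$ agree. The data $a_{\ge i}$, $\theta_{\le t}$ and $\zeta_{i-1}$ determine the edges of levels $i,\dots,t$. This gives~(b).
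\end{proof}

\section{The reduction}\label{sec:reduction}

In this section we describe the construction behind the following theorem. We prove it in Section~\ref{sec:analysis}.

\begin{theorem}\label{thm:red}
For all $K,\delta\ge2$ there is an integer $H$, with $K\le H\le2^{(K\log\delta)^{O(1)}}$, such that the following holds. Let a number $\alpha\ge1$ and a $K$-partite hypergraph be given that has maximum degree at most $\delta$, no isolated vertices, and $w\ge2^H$ vertices, where $w$ exceeds an absolute constant. A randomized algorithm computes, in time polynomial in $w^H$ and $\log\alpha$, an integer $N$ and a planar curve $P$ with $w^{13H}$ vertices and coordinates of size $(\alpha w)^{O(H)}$. With probability at least $4/5$,
\[ \opt(P,1)\le5\tau N\qquad\text{and}\qquad\opt(P,\alpha)\ge\frac{\tau N}{200\lceil\log4K\rceil}. \]
\end{theorem}

\subsection{The source problem}

We need a gap for vertex cover that beats the factor $\log K$ lost in Theorem~\ref{thm:red}.

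\begin{lemma}\label{lem:source}
There is a constant $c_0>0$ such that the following holds for all large $u$ and $K=7^u+2^u$. A 3-CNF formula of size $n_0$ can be mapped, in time $n_0^{O(u)}2^{O(K)}$, to a number $\kappa$ and a $K$-partite hypergraph with at least $n_0$ vertices, no isolated vertices and maximum degree at most $2^K$. If the formula is satisfiable, then $\tau\le\kappa$. Otherwise $\tau\ge K^{c_0}\kappa$.
\end{lemma}

\begin{proof}
We use label cover in the form given by the PCP theorem~\cite{AS,ALMSS}, its bounded-occurrence version~\cite{Feige} and parallel repetition~\cite{Raz}. In time $n_0^{O(u)}$ one obtains a bipartite graph with at least $n_0$ edges, left degree $3^u$ and right degree $5^u$. There are $7^u$ left labels and $2^u$ right labels, and each edge carries a map from left to right labels. A labeling satisfies an edge if its map sends the left label to the right label. For a satisfiable formula all edges can be satisfied. Otherwise at most a $2^{-\Omega(u)}$ fraction can.

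Replace each left vertex by $3^u$ twins, each right vertex by $5^u$ twins, and each edge by a complete bipartite graph. The graph is now $15^u$-regular. The optimum is unchanged, as one sees by keeping a random twin of each vertex. Let $\kappa$ be the new number of vertices.

The vertices of the hypergraph are the pairs of a vertex and one of its labels, colored by the label. For each edge $xy$ and each set $A$ of right labels there is a hyperedge. It contains $(x,\lambda)$ for all $\lambda$ mapped into $A$, and $(y,\lambda')$ for all $\lambda'\notin A$. We pad it with new vertices of degree one in the missing colors, which does not change $\tau$. All degrees are at most $15^u2^{2^u}\le2^K$.

A satisfying labeling is a vertex cover of size $\kappa$. Conversely, a cover of size $g\kappa$ without padding vertices assigns a list of labels to each vertex. Taking $A$ to be the list of $y$ shows that the two lists of each edge $xy$ contain a satisfying pair. For at least half of the edges, the two lists have total length at most $4g$. Random labels from the lists thus satisfy a $1/(8g^2)$ fraction of the edges in expectation. For an unsatisfiable formula this gives $g\ge2^{\Omega(u)}$.
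\end{proof}

\subsection{Parameters and slots}

Let $(V,E)$ be the hypergraph of Theorem~\ref{thm:red}. We call its vertices \emph{names}. Set
\begin{align*}
m&=\lceil\log4K\rceil, & L&=Km, & b&=K\delta,\\
\eps&=\frac{(5b)^{-L-1}}{16L\delta}, & \gamma&=\frac{(5b)^{-L-1}}{8b}, & D&=2\lceil(100b/\eps)^3\rceil,\\
\Lambda&=D^L, & \rho&=\lceil(50/\gamma)^2\rceil, & S&=\rho b\Lambda .
\end{align*}
Since no vertex is isolated,
\begin{equation}\label{eq:tau}
\tau\ge|E|/\delta\ge w/b.
\end{equation}
For each name $y$, fix a set $\cN(y)$ of exactly $b$ names that contains $y$ and all names sharing a hyperedge with $y$.

We group the edge levels of $\Gamma$ into nested intervals called \emph{slots}.
\begin{itemize}
\item A slot of \emph{layer} $0$ is a single level, called a \emph{leaf}.
\item A slot of layer $j\in\{1,\dots,L\}$ consists of $D$ slots of layer $j-1$, its \emph{subslots}, and of $D+1$ single levels, its \emph{markers}. Markers and subslots alternate, starting and ending with a marker. We call the first $D/2$ subslots \emph{lower} and the others \emph{upper}.
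\item A \emph{block} is a slot of layer $L$ followed by one more level, its \emph{separator}.
\end{itemize}
The levels $1,\dots,H$ consist of $S$ consecutive blocks. This defines $H\le S((3D)^L+1)$, and $H$ has the size claimed in Theorem~\ref{thm:red}. Each block has $\Lambda$ leaves. We use $\Gamma$ with $q=w^3$, so that $\nu=w^{12H}$, and we put $N=S\Lambda w\nu$.

The parameters displayed above and their inverses are at most $H\le\log w$. From now on, $o(1)$ denotes a term bounded by $w^{-\Omega(1)}$, so it absorbs any fixed power of $H$. ``With high probability'' means with probability $1-o(1)$.

\subsection{Copies}

Each name is represented in each slot by a multiset of paths across that slot, its \emph{copies}. We construct them layer by layer.

For each leaf and each name, draw $w\nu$ edges of that level independently and uniformly. These are the copies of layer $0$.

Now fix a slot of layer $j\ge1$ and a name $y$. A \emph{$y$-walk} is a choice of one edge in each marker and of one copy with a name in $\cN(y)$ in each subslot, such that these pieces join up to a path. The chosen copies are the \emph{children} of the walk. For each copy $c$ named $y$ in a subslot, independently draw a uniform $y$-walk among those that have $c$ as a child. This walk is a copy of layer $j$ named $y$, and we say that $c$ \emph{generates} it. It is \emph{high} if $c$ lies in an upper subslot. Copies of layer $0$ count as high.

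A slot of layer $j$ thus holds $w\nu D^j$ copies of each name, and each layer holds $N$ copies of each name in total. The copies split into \emph{spines}. A spine is a sequence of $L+1$ copies of the same name, one per layer, in which each generates the next.

A \emph{pair} $(p,\sigma)$ consists of a copy $p$ of layer $L$ and a leaf $\sigma$ in its slot. Each block has $\Pi=w^2\nu\Lambda^2$ pairs, and there are $wN\Lambda$ pairs in all. The \emph{chain} of the pair is the sequence $c_L=p,c_{L-1},\dots,c_0$, where $c_{j-1}$ is the child of $c_j$ whose slot contains $\sigma$.

\begin{definition}[Admissible pair]
A copy $c_j$ of the chain, with $j\ge1$, is \emph{active} if it is high and $\sigma$ lies in a lower subslot of its slot. The pair is \emph{admissible} if the names of its active copies include all vertices of some hyperedge.
\end{definition}

\subsection{Guards and the curve}

We draw $\rho\Pi$ independent paths from level $H$ down to level $0$, called \emph{guards}. A guard starts at a uniform node of level $H$. It passes through each block as follows.
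\begin{enumerate}
\item It descends the separator along a uniform edge.
\item It picks a uniform pair $(p,\sigma)$ of the block among those for which $p$ ends at the current node.
\item It follows $p$ down to the upper end of the leaf $\sigma$.
\item It descends the remaining levels of the block, starting with $\sigma$, along uniform edges.
\end{enumerate}
The guard \emph{reaches} the pair $(p,\sigma)$ that it picked if its position digit $a_\sigma$ is larger than that of $p$, and if it shares none of its separator edges with another guard.

Whenever a guard reaches an admissible pair $(p,\sigma)$, we create a terminal with start level $\sigma$. It uses the edge of $p$ at level $\sigma$ and the edges of the guard at all higher levels. So it follows $p$ from $\sigma$ to the end of the slot of $p$, and it lies on the same line as the guard.

Let $P$ be the curve of these terminals. There are at most $S\rho\Pi$ of them, so we can subdivide an edge until $P$ has exactly $w^{13H}$ vertices. If some random choice above has no candidate, we output an arbitrary curve. By Lemma~\ref{lem:flat} below, this has probability $o(1)$. All sets that we sample from have size $w^{O(H)}$, which gives the running time.

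\section{Analysis of the reduction}\label{sec:analysis}

\subsection{Overview of the proof of the main theorem}

The guard of a terminal covers everything beyond a short stretch near its start. Guards are cheap, because each is shared by up to $S$ terminals. The beginning of the stretch is covered by a center that depends only on a lifted node, and these are cheap too. What remains is the part around the key point, and the spine of any active copy of the chain covers it. One center per spine of a name in a vertex cover therefore suffices (Section~\ref{sec:upper}).

In the other direction, a center is worth at most two copies in each layer, so a covering marks few copies and hits the chain of every terminal (Section~\ref{sec:lower}). The danger is that the marks treat different copies of the same name differently and so imitate a fractional vertex cover. We exclude this with a mixing lemma (Section~\ref{sec:mixing}). Given one node at a leaf, the copies in a chain through that node behave as if they were independent. The marks around a typical node must then nearly form a vertex cover. We begin with the regularity properties that all these steps need.

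\subsection{Flat families}

A \emph{family} is a multiset of paths across the same interval of levels. We identify it with the uniform distribution on its members. Write $X_t$ for the node of a path at level $t$. Write $\EE_\Gamma$ for the expectation over a uniform path of $\Gamma$. By regularity, this path is a simple random walk from a uniform node.

\begin{definition}
A distribution on paths across an interval is \emph{$\eta$-flat} if, for all node levels $t,t'$ of the interval,
\begin{enumerate}
\item[(F1)] each node of level $t$ is visited with probability $(1\pm\eta)/\nu$, and
\item[(F2)] $|\EE[f(X_t)f'(X_{t'})]-\EE_\Gamma[f(X_t)f'(X_{t'})]|\le\eta$ for all $f,f'$ with values in $[-1,1]$.
\end{enumerate}
It is \emph{flat} if it is $o(1)$-flat.
\end{definition}

Mixtures of $\eta$-flat distributions are $\eta$-flat. The family of all edges of one level is $0$-flat.

\begin{lemma}\label{lem:concat}
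Let $\cF_1,\dots,\cF_J$ be $\eta$-flat families on consecutive intervals, with $J\eta\le1/10$. Let $\omega$ be uniform among the sequences of members, one from each family, that join up to a path. Then $\omega$ is $O(J\eta)$-flat. It contains each member of $\cF_k$ with probability $(1\pm O(J\eta))/|\cF_k|$.
\end{lemma}

\begin{proof}
By (F1), each node at either end of the interval of $\cF_k$ lies on $(1\pm\eta)|\cF_k|/\nu$ members. So all members of $\cF_k$ extend to the same number of sequences, up to a factor $1\pm O(J\eta)$. This proves the second claim and (F1). It also proves (F2) when both levels belong to the same family.

Up to the same factor, $\omega$ is distributed like the process that starts at a uniform node and repeatedly appends a uniform member starting at the current node. For general $t<t'$, it follows that $\EE[f(X_t)f'(X_{t'})]=\langle f,R_1\cdots R_kf'\rangle\pm O(J\eta)$ with $k\le J$. Here each $R_i$ is the conditional expectation operator between two levels within a single family, and inner products and norms refer to a uniform node.

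Let $U_i$ be the corresponding operator for the uniform path of $\Gamma$. Flatness gives $\|(R_i-U_i)g\|_1=O(\eta)$ whenever $\|g\|_\infty\le1$. Each $R_i$ contracts the $\infty$-norm, and each $U_i$ contracts the $1$-norm. Now (F2) follows from
\[ R_1\cdots R_k-U_1\cdots U_k=\sum_iU_1\cdots U_{i-1}(R_i-U_i)R_{i+1}\cdots R_k. \qedhere \]
\end{proof}

Call a copy \emph{ambiguous} if another copy in the same slot uses the same edge in one of the markers of that slot. For layer $0$, we use the leaf itself in place of the markers.

\begin{lemma}\label{lem:flat}
With high probability, the copies of each name in each slot form a flat family, and so do the high ones among them. Moreover, only $o(1)\cdot wN$ copies are ambiguous.
\end{lemma}

\begin{proof}
Suppose we draw at least $w\nu$ independent paths whose average distribution is $\eta$-flat, where $\eta\le1/2$. We claim that the resulting family is $(\eta+2w^{-1/3})$-flat, except with probability $\exp(-w^{\Omega(1)})$. For (F1), each node is visited at least $w/2$ times in expectation, so we apply the Chernoff bound to each of the $w^{O(H)}$ nodes. For (F2), it suffices to consider the $4^\nu$ pairs of $\pm1$-valued functions for each pair of levels. By Hoeffding's inequality, each deviates by $w^{-1/3}$ with probability $\exp(-\Omega(w^{1/3}\nu))$. This proves the claim, and it settles layer $0$.

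Assume that the families of layer $j-1$ are $\eta_{j-1}$-flat. Consider the copies named $y$ in a slot of layer $j$ that are generated from its $i$th subslot. By Lemma~\ref{lem:concat}, their average distribution is within a factor $1\pm O(D\eta_{j-1})$ of the uniform distribution on the $y$-walks whose $i$th child is named $y$. By the same lemma, that distribution is $O(D\eta_{j-1})$-flat. The claim shows that these copies form an $\eta_j$-flat family with $\eta_j=O(D\eta_{j-1})+2w^{-1/3}$. Hence $\eta_j\le O(D)^Lw^{-1/3}\le H^{O(1)}w^{-1/3}$ for all $j$. Taking unions over all subslots, or over the upper ones, proves the first statement.

By Lemma~\ref{lem:concat}, a given edge in a marker of a layer-$j$ slot is used by at most $2w^2D^j/q$ copies of that slot in expectation. The same holds for a leaf when $j=0$. The copies are drawn independently. So the expected number of ordered pairs of copies sharing an edge of that level is at most $\nu q(2w^2D^j/q)^2=4w\nu D^{2j}$. The sum over all levels is $O(H^3w\nu)$, whereas $wN\ge w^2\nu$. Markov's inequality finishes the proof.
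\end{proof}

\begin{lemma}\label{lem:guards}
With probability at least $9/10-o(1)$, the fraction of pairs that no guard reaches is less than $\gamma/2$.
\end{lemma}

\begin{proof}
Condition on the conclusion of Lemma~\ref{lem:flat}. By (F1) and induction over the blocks, the nodes of a guard at block boundaries, its separator edges and the pairs it picks are each uniform up to a factor $1\pm o(1)$.

A given guard therefore shares a separator edge with another guard with probability at most $2S\rho\Pi/(\nu q)=o(1)$. In expectation, such guards account for an $o(1)$ fraction of the pairs. By (F1), the pairs whose digit $a_\sigma$ is at least $(1-\gamma/40)q$ form a fraction of at most $\gamma/40+o(1)$.

Any other pair is picked by a given guard, and left by a larger digit, with probability at least $\gamma/(50\Pi)$. All guards fail to do so with probability at most $\exp(-\rho\gamma/50)\le\gamma/50$. The expected fraction of unreached pairs is thus at most $\gamma/20$, and we apply Markov's inequality.
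\end{proof}

\subsection{Mixing and counting}\label{sec:mixing}

For a copy or walk $p$ and a leaf $\sigma$ in its slot, let $X^\sigma(p)$ be the node of $p$ at the lower end of $\sigma$. Let $p^\sigma$ be the child of $p$ whose slot contains $\sigma$.

\begin{lemma}[Mixing]\label{lem:mix}
With high probability, the following holds for every slot of layer $j\ge1$ and every name $y$. Let $\cP$ be the copies named $y$ in the slot. Let $\cC$ be the copies in its subslots that have a name in $\cN(y)$. Let $G(c,\sigma)\in[0,1]$ be any function of a copy $c\in\cC$ and a leaf $\sigma$ in the slot of $c$. Let $\bar G(\sigma,X)$ be the average of $G(c,\sigma)$ over the $c\in\cC$ with $X^\sigma(c)=X$. Then
\[ \avg_{p\in\cP}\Bigl|\avg_\sigma\bigl(G(p^\sigma,\sigma)-\bar G(\sigma,X^\sigma(p))\bigr)\Bigr|\le\eps. \]
\end{lemma}

\begin{proof}
Fix the lower layers and assume that they are flat. Let $\omega$ be a uniform $y$-walk, with children $c_1,\dots,c_D$. Let $Y_i$ and $Y_i'$ be the lower and upper end nodes of $c_i$. Given any one of these nodes, the parts of $\omega$ below and above it are independent. By Lemma~\ref{lem:concat}, $c_i$ is uniform on the members of $\cC$ in its subslot up to a factor $1\pm o(1)$, so its distribution is flat.

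For $c\in\cC$ let $g(c)=\avg_\sigma\bigl(G(c,\sigma)-\bar G(\sigma,X^\sigma(c))\bigr)\in[-1,1]$. For a walk let $Z=\frac1D\sum_ig(c_i)$. We must show that $\avg_{p\in\cP}|Z(p)|\le\eps$. We first bound $Z$ on the uniform walk and then pass to the sample $\cP$.

\medskip\noindent\emph{Step 1: $\EE|Z(\omega)|\le4/\sqrt D$ for every $G$.}
Let $\Phi$ be the sign of $Z(\omega)$, and put
\[ \Phi_i=\EE[\Phi\mid c_i],\qquad\phi_i=\EE[\Phi\mid Y_i],\qquad\phi'_i=\EE[\Phi\mid Y'_i]. \]
Write $\xi_i=\EE(\Phi_i-\phi_i)^2$ and $\xi'_i=\EE(\Phi_i-\phi'_i)^2$. The difference $\Phi_i-\phi_i$ is a function of $c_i$, and it has mean zero given the part of $\omega$ up to $Y_i$. So these differences are pairwise orthogonal. Also $\EE[\Phi\cdot(\Phi_i-\phi_i)]=\xi_i$. Therefore
\[ 0\le\EE\Bigl(\Phi-\sum_i(\Phi_i-\phi_i)\Bigr)^2\le1-\sum_i\xi_i. \]
Reading the walk downwards gives $\sum_i\xi'_i\le1$ in the same way.

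We have $\EE(\phi_i-\phi'_i)^2\le2(\xi_i+\xi'_i)$. Expand the square and use the flatness of $c_i$. The same bound then holds under $\EE_\Gamma$, up to an additive $o(1)$. For a leaf $\sigma$ in the $i$th subslot define $\psi_\sigma=\EE_\Gamma[\phi'_i\mid X^\sigma]$, which is a function of the node $X^\sigma$. The uniform path of $\Gamma$ is a Markov chain, so
\[ \phi_i-\psi_\sigma=\EE_\Gamma[\phi_i-\phi'_i\mid Y_i,X^\sigma]. \]
Jensen's inequality gives $\EE_\Gamma(\phi_i-\psi_\sigma)^2\le2(\xi_i+\xi'_i)+o(1)$. By flatness this bound transfers back to $c_i$. Hence
\[ \EE(\Phi_i-\psi_\sigma)^2\le6\xi_i+4\xi'_i+o(1), \]
and the average of the right side over all leaves is at most $10/D+o(1)$.

By the definition of $\bar G$, we have $\EE[\psi_\sigma\cdot(G-\bar G)]=\pm o(1)$, where both factors are evaluated at $c_i$ and $\sigma$. The Cauchy--Schwarz inequality now yields
\[ \EE|Z|=\avg_\sigma\EE[\Phi_i\cdot(G-\bar G)]\le\avg_\sigma\EE[(\Phi_i-\psi_\sigma)(G-\bar G)]+o(1)\le\frac4{\sqrt D}. \]

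\medskip\noindent\emph{Step 2: passing to the sample.}
The members of $\cP$ are independent. Their average distribution is at most $2b$ times that of $\omega$. Indeed, up to a factor $1\pm o(1)$, it is a mixture of the distributions of $\omega$ conditioned on $c_i$ being named $y$, and each such event has probability $(1\pm o(1))/b$.

Let $\bar g(Y)=\EE[g(c_i)\mid Y_i=Y]$, and split $Z=Z_1+Z_2$ with
\[ Z_1=\frac1D\sum_i\bigl(g(c_i)-\bar g(Y_i)\bigr),\qquad Z_2=\frac1D\sum_i\bar g(Y_i). \]

For any fixed $g:\cC\to[-1,1]$, the variable $Z_1(\omega)$ is an average of $D$ martingale differences bounded by $2$. Thus $\EE|Z_1(\omega)|\le2/\sqrt D$ and $\EE e^{\lambda|Z_1(\omega)|}\le2e^{2\lambda^2/D}$ for $\lambda>0$. By independence and the inequality of arithmetic and geometric means,
\[ \EE\exp\Bigl(\lambda\sum_{p\in\cP}|Z_1(p)|\Bigr)\le\bigl(4b\,e^{2\lambda^2/D}\bigr)^{|\cP|}. \]
With $\lambda=\eps D/16$, the probability that $\avg_p|Z_1(p)|>\eps/4$ is at most $(4b\,e^{-\eps^2D/128})^{|\cP|}$. Since $|\cC|=b|\cP|$, at most $(17/\eps)^{b|\cP|}$ functions $g$ take only multiples of $\eps/8$ as values. By the choice of $D$, a union bound over them fails with probability at most $2^{-|\cP|}$. Rounding $g$ to such a function changes $Z_1$ by at most $\eps/4$. So $\avg_p|Z_1(p)|\le\eps/2$ for all $g$ simultaneously.

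The variable $Z_2$ depends only on the function $\bar g$, which is defined on $D\nu$ nodes. At most $(33/\eps)^{D\nu}$ such functions take only multiples of $\eps/16$ as values. For each of them, Hoeffding's inequality shows that $\avg_p|Z_2(p)|$ exceeds its mean by $\eps/8$ with probability at most $\exp(-\eps^2|\cP|/32)$. Since $|\cP|\ge wD\nu$, a union bound fails with probability $\exp(-w^{\Omega(1)})$. Rounding changes the average and its mean by at most $\eps/16$ each. So, for all $G$ simultaneously,
\[ \avg_p|Z_2(p)|\le2b\,\EE|Z_2(\omega)|+\frac\eps4\le\frac{12b}{\sqrt D}+\frac\eps4\le\frac\eps2. \]
Here we used $\EE|Z_2|\le\EE|Z|+\EE|Z_1|\le6/\sqrt D$. A union bound over all slots and names completes the proof.
\end{proof}

From now on we assume that the conclusions of Lemmas~\ref{lem:flat}, \ref{lem:guards} and~\ref{lem:mix} hold. This has probability at least $4/5$. A \emph{context} $(\sigma,X)$ is a leaf together with a node at its lower end. We write $\EE_{\sigma,X}$ for the average over all contexts.

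\begin{lemma}[Counting]\label{lem:count}
Let $y_0,\dots,y_L$ be names with $y_{j-1}\in\cN(y_j)$, and let $\chi$ be a $\{0,1\}$-valued function on copies. Let $\pi_j(\sigma,X)$ be the average of $\chi$ over the copies $c$ of layer $j$ named $y_j$ with $X^\sigma(c)=X$. For a copy $c$ of layer $j$ and a leaf $\sigma$ in its slot, let $F_j(c,\sigma)$ indicate that the descendants $c=c_j,\dots,c_0$ towards $\sigma$ are named $y_j,\dots,y_0$ and all have $\chi=1$. Let $\EE_j$ denote the average over the copies $c$ of layer $j$ named $y_j$ and the leaves $\sigma$ in their slots. Then, for every function $\psi$ from contexts to $[0,1]$,
\[ \EE_j\bigl[\psi(\sigma,X^\sigma(c))\,F_j(c,\sigma)\bigr]=b^{-j}\,\EE_{\sigma,X}[\psi\,\pi_0\cdots\pi_j]\pm(j\eps+o(1)). \]
\end{lemma}

\begin{proof}
For $j=0$ this follows from (F1). For $j\ge1$, apply Lemma~\ref{lem:mix} in every slot of layer $j$, with $y=y_j$ and $G=\psi F_{j-1}$. We get
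\begin{align*}
\EE_j[\psi F_j]&=\EE_j[\chi(c)\,G(c^\sigma,\sigma)]
=\EE_j[\chi(c)\,\bar G(\sigma,X^\sigma(c))]\pm\eps\\
&=\EE_{\sigma,X}[\pi_j\bar G]\pm(\eps+o(1))
=b^{-1}\,\EE_{j-1}[\pi_j\psi F_{j-1}]\pm(\eps+o(1)).
\end{align*}
The last two steps use (F1). The last step also uses that $G$ vanishes on all but the $1/b$ fraction of $\cC$ named $y_{j-1}$. Now apply the induction hypothesis to $\pi_j\psi$.
\end{proof}

\subsection{From vertex covers to coverings}\label{sec:upper}

\begin{lemma}\label{lem:upper}
$\opt(P,1)\le5\tau N$.
\end{lemma}

\begin{proof}
Let $C$ be a minimum vertex cover. We take the following centers, each in both directions.
\begin{enumerate}
\item For each lifted node, its segment and the segment from $o$ to the left end of its segment.
\item For each guard, the part of its line over $[A_0,B^{4H+3}]$, where $A_0$ is computed from the digits of the guard.
\item For each spine with a name in $C$, the following centers. Let $t$ be the leaf of its layer-$0$ copy and let $p^*$ be its layer-$L$ copy. Let $x^*=\sum_ka_kB^{4k+2}$, summed over the position digits in the lowest node of $p^*$. For each lifted node in $W_t$ that reduces to the node of $p^*$ at level $t$, take the part of its segment with $x\ge x^*$.
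\end{enumerate}

We have $|W_i|\le(1+o(1))\nu$, so the first group has $O(H\nu)=o(1)N$ centers. The second has $\rho\Pi=wN/b\le\tau N$ centers by~\eqref{eq:tau}. By (F1), each node at the upper end of a leaf lies on $(1\pm o(1))w$ layer-$0$ copies of each name. So the third group has at most $(1+o(1))\tau N$ centers. With both directions, the total is at most $5\tau N$.

By Lemma~\ref{lem:tube}, the first group covers the edges between $o$ and the terminals. Now consider a terminal of the pair $(p,\sigma)$, and compute the values $A_i$ from its digits. We show that three centers cover it. Each lies over part of its $x$-range and within vertical distance $1$ of it.

The segment of its lifted node at level $\sigma-1$ covers the range $[A_{\sigma-1},A_{\sigma-1}+B^{4\sigma-1}]$.

Its guard lies on the same line, has the same digits $a_{>\sigma}$, and has a larger digit $a_\sigma$. So the center of the guard starts in $[A_{\sigma-1},A_\sigma+B^{4\sigma+3}]$ and covers everything to the right of its start.

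Since the pair is admissible, its chain has an active copy $c$ with a name in $C$. Consider the spine through $c$, with $t$, $p^*$ and $x^*$ as above. As $c$ is high, $t$ lies in an upper subslot of the slot of $c$, while $\sigma$ lies in a lower one. Hence $t>\sigma$. Both $p^*$ and the terminal follow $c$ on the levels $\sigma,\dots,t$. In particular they have the same digits $a_{\ge\sigma}$, so $x^*\in[A_{\sigma-1},A_{\sigma-1}+B^{4\sigma-1}]$. Take the center of this spine that belongs to the lifted node of the terminal at level $t$. By Lemma~\ref{lem:tube}, it covers the range from $x^*$ to $A_t+B^{4t+3}\ge A_\sigma+B^{4\sigma+3}$. This closes the gap between the other two centers.
\end{proof}

\subsection{From coverings to vertex covers}\label{sec:lower}

\begin{lemma}\label{lem:mark}
For every segment $Q$ one can mark at most two copies per layer so that the chain of each terminal served by $Q$ contains a marked or an ambiguous copy.
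\end{lemma}

\begin{proof}
In case~(a) of Lemma~\ref{lem:serve}, mark the layer-$0$ copy in the chain of one served terminal. In any other served terminal, the layer-$0$ copy is the same or is ambiguous.

In case~(b), we first show that the served terminals start in at most two blocks. Suppose that two of them start in different blocks whose separators are both at most $t$. Let $\sigma$ be the higher of their start levels. The two terminals have the same edges on the levels $\sigma,\dots,t$, which include a separator. So they come from the same guard. At level $\sigma$, the terminal that starts lower uses the edge of that guard, whereas the other has a smaller position digit. This is a contradiction. Apart from the blocks whose separator is at most $t$, only one block can contain a level that is at most $t$.

Fix one of these at most two blocks. Let $t'$ be the minimum of $t$ and the last level of its layer-$L$ slot. Classify the served terminals that start in this block by the smallest layer $j$ in which one slot contains both the start level and $t'$. For a given $j$, this slot is determined by $t'$.

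If $j=0$, all terminals of the class have the same edge in the leaf $t'$. If $j\ge1$, let $t_j$ be the last marker of the slot with $t_j\le t'$. Every terminal of the class starts below $t_j$, since otherwise its start level and $t'$ would lie in the same subslot. So all of them have the same edge in the marker $t_j$, and this edge belongs to the layer-$j$ copies of their chains. In either case, mark the layer-$j$ copy of one terminal of the class. The layer-$j$ copy of any other terminal of the class is the same or is ambiguous.
\end{proof}

\begin{lemma}\label{lem:avoid}
Suppose that at most $\tau N/(80m)$ copies are marked in each layer. Then at least a $\gamma$ fraction of all pairs are admissible and have no marked copy in their chain.
\end{lemma}

\begin{proof}
Let $\chi$ indicate the copies that are high and unmarked. Call a name \emph{heavy} in layer $j$ at the context $(\sigma,X)$ if more than a quarter of its layer-$j$ copies through $X$ are marked. By (F1), at least a $\frac12-o(1)$ fraction of these copies are high. So for a name that is not heavy, the average of $\chi$ over them is at least $1/5$.

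Also by (F1), the marked fraction of a name at a uniform context has mean $(1\pm o(1))/N$ times the number of its marked copies in that layer. The expected number of heavy names in any one layer is therefore at most $5\tau/(80m)=\tau/(16m)$.

Split the layers $1,\dots,L$ into $K$ runs of $m$ consecutive layers. For a \emph{shift} $r\in\mathbb{Z}_K$, give layer $j\ge1$ the color $\lceil j/m\rceil+r$, and give layer $0$ the color of layer $1$. Let $C_r(\sigma,X)$ be the set of names that are heavy in some layer of their own color. A given layer has the color of a given name for exactly one shift. So, for a uniform shift and a uniform context,
\[ \EE|C_r|\le\frac{L+1}K\cdot\frac\tau{16m}\le\frac\tau8. \]
With probability at least $3/4$ we have $|C_r|\le\tau/2$. In that case at least $\tau/2$ hyperedges avoid $C_r$, since otherwise adding one vertex from each would give a vertex cover of size less than $\tau$.

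Call a leaf $\sigma$ \emph{good} if every run contains a layer $j$ such that $\sigma$ lies in a lower subslot of its layer-$j$ slot. A uniform leaf is good with probability at least $1-K2^{-m}\ge3/4$. Let $\psi$ be the indicator of good leaves.

For a hyperedge $e$ and a shift $r$, let $y_j$ be the vertex of $e$ that has the color of layer $j$. Then $y_{j-1}\in\cN(y_j)$. Let $\pi^{e,r}_j$ be the corresponding functions of Lemma~\ref{lem:count}. If $e$ avoids $C_r(\sigma,X)$, all of them are at least $1/5$ at $(\sigma,X)$. With probability at least $1/2$, the leaf is good and $|C_r|\le\tau/2$. Hence there is a shift $r$ with
\[ \sum_{e\in E}\EE_{\sigma,X}\bigl[\psi\,\pi_0^{e,r}\cdots\pi_L^{e,r}\bigr]\ge\frac\tau4\,5^{-L-1}. \]

Fix this shift. For each $e$, count the pairs with a good leaf whose chain has the names $y_0,\dots,y_L$ and consists of high, unmarked copies. Such a pair has an active copy in every run, so it is admissible. Different hyperedges give different name sequences and hence different pairs. By Lemma~\ref{lem:count} and~\eqref{eq:tau}, the total count is at least
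\[ N\Lambda\Bigl(\frac\tau4(5b)^{-L-1}-2L\eps|E|\Bigr)\ge N\Lambda\,\frac\tau8(5b)^{-L-1}\ge\gamma\,wN\Lambda. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The upper bound is Lemma~\ref{lem:upper}. Suppose that $P$ has an $\alpha$-covering with fewer than $\tau N/(200m)$ segments. Mark copies for each segment according to Lemma~\ref{lem:mark}, and mark all ambiguous copies as well. Every terminal is served by some segment, so the chain of every terminal contains a marked copy.

By Lemma~\ref{lem:flat} and~\eqref{eq:tau}, each layer has at most $\tau N/(100m)+o(1)wN\le\tau N/(80m)$ marks. By Lemmas~\ref{lem:avoid} and~\ref{lem:guards}, some admissible pair without a marked copy is reached by a guard. This pair gives a terminal, which is a contradiction.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:source} to a formula of size $n_0$. Then apply Theorem~\ref{thm:red} with $\delta=2^K$, and let $\Delta=1$. The number of vertices $n=w^{13H}$ does not depend on $\alpha$. So we may take $\alpha=2^n$, and the reduction runs in time polynomial in $n$.

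With probability at least $4/5$, the following holds for every $(\alpha,\beta)$-approximate solution. If the formula is satisfiable, the solution has at most $5\beta\kappa N$ centers. Otherwise it has at least $K^{c_0}\kappa N/(200m)$ centers. Its size therefore decides satisfiability whenever
\begin{equation}\label{eq:gap}
K^{c_0}>1000\,\beta\,\lceil\log4K\rceil.
\end{equation}

For~(i), choose a constant $u$ that satisfies~\eqref{eq:gap}. Then $H$ is constant, $n$ is polynomial in $n_0$, and $w\ge2^H$ holds for all large formulas.

For~(ii), choose the largest $u$ with $H\le\log n_0$. Since $H\le2^{K^{O(1)}}$, and $K$ grows by a factor of at most $7$ from one $u$ to the next, we get $K\ge(\log\log n_0)^{\Omega(1)}$. Since $K\le H$, we get $w\le n_0^{O(\log\log n_0)}$ and $n\le2^{O(\log^3n_0)}$. Thus $\log\log n=O(\log\log n_0)$, and~\eqref{eq:gap} holds for $\beta=(\log\log n)^c$ if $c>0$ is small enough.

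If $\alpha$ is constant, all coordinates have size $w^{O(H)}=n^{O(1)}$, and so does the arclength.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $(x_v)$ be an optimal fractional vertex cover, of weight $\tau^*$. Inequality~\eqref{eq:tau} also holds for $\tau^*$. In the proof of Lemma~\ref{lem:upper}, give weight one to the first two groups of centers, and give weight $x_v$ to the centers of every spine named $v$. The gap on a terminal is closed by one center for each vertex of a hyperedge. So this is a fractional $1$-covering of weight at most $5\tau^*N$.

For every $K\ge3$, Aharoni, Holzman and Krivelevich~\cite{AHK} construct $K$-partite hypergraphs with $\tau/\tau^*$ arbitrarily close to $K/2$. Delete isolated vertices and take enough disjoint copies for Theorem~\ref{thm:red} to apply. Then $\opt(P,\alpha)$ exceeds the fractional weight by a factor $\Omega(K/\log K)$, which is more than $\beta$ for large $K$.
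\end{proof}

\section{Conclusions}\label{sec:conclusions}

With point centers, doubling the radius removes all loss in the number of centers. With line segments in the plane, even an exponential increase of the radius leaves an unbounded loss. A constant-factor algorithm must therefore restrict the input. Our curves have many long, nearly parallel edges in a small region, and the reduction says nothing about $c$-packed curves with constant $c$.

Three further questions remain. The first is to determine the exact growth of the best factor, in the plane and in higher fixed dimensions. The second is whether the reduction can be derandomized, which would give Theorem~\ref{thm:main}(i) under $\mathrm{P}\ne\mathrm{NP}$. The third is whether similar bounds hold when the centers must be joined into a geometric graph, as proposed in~\cite{ABCD,BCD} for map construction.

\end{document}
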